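\documentclass[11pt]{article}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\spn}{\mathrm{span}}
\newcommand{\sm}{\setminus}
\newenvironment{algo}{\begin{quote}\begin{tabbing}\quad\=\quad\=\quad\=\kill}{\end{tabbing}\end{quote}}

\begin{document}
\title{Algorithms and Lower Bounds for Matroid Intersection\\ in Random-Order Streams}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the following streaming problem: The elements of two matroids of rank at most $r$ arrive once, in a random order, and an algorithm that can store roughly $r$ of them must find a large common independent set. For the special case of bipartite matching, a $(1-\eps)$-approximation was recently obtained. For general matroids, the best ratio known has been $2/3-\eps$. This leaves two questions: whether $2/3$ can be beaten, and whether $1-\eps$ is possible.

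We answer the first question positively, with a polynomial-time algorithm that stores $O(r)$ elements and has expected ratio $0.72$. It sets prices from a sample, and is analyzed by the method of deferred coin flips that Korula and P\'al used for secretary problems. The same ratio holds for weighted matroid intersection, with $O(r\log r)$ stored elements.

Finally, we answer the second question negatively: No algorithm that stores $r\cdot\mathrm{polylog}(r)$ elements has ratio $0.9$, even with unlimited time.
\end{abstract}

\section{Introduction}

A number of selection problems ask for a large set of elements that is independent in two matroids at once. Bipartite matching is the simplest example, with one partition matroid for each side of the graph. Branchings in directed graphs and rainbow forests are others. For a more practical instance, consider a seller of advertising who receives offers. One matroid describes nested quotas on her slots, and the other describes nested limits on each advertiser's campaigns.

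If there are very many offers, the seller may be able to keep only a shortlist, from which she makes her selection at the end. This is the one-pass \emph{semi-streaming} model, in which the memory is nearly linear in the size of a solution. The greedy algorithm obtains half of the optimum. Assadi, Jiang and Xiang \cite{AJX} showed that no better constant is possible when an adversary orders the input, even for bipartite matching.

More can be done if the order is random. For matchings, Konrad, Magniez and Mathieu \cite{KMM} were the first to beat $1/2$, and Bernstein \cite{Ber} reached $2/3-\eps$. He asked whether $2/3$ can be beaten, whether $1-\eps$ is possible, and what can be done with weights. Assadi and Behnezhad \cite{AB} improved the ratio to about $2/3+10^{-14}$, and Hashemi and Wrzos-Kaminska \cite{HW} obtained $2/3-\eps$ for weighted graphs. Recently, Farhadi, Hajiaghayi and Mahdavi \cite{FHM} gave a $(1-\eps)$-approximation for maximum-weight matching.

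For matroid intersection, Guruganesh and Singla \cite{GS} beat $1/2$ by a small constant, and Huang and Sellier \cite{HS} obtained $2/3-\eps$. With weights, the best one-pass ratio we know of is $1/2-\eps$, due to Garg, Jordan and Svensson \cite{GJS}; it holds for every order. To our knowledge, all three of Bernstein's questions have remained open for matroids.

\subsection{Results and Outline}

Let $M_1,M_2$ be matroids on a set $E$ of $n$ elements, with rank functions $r_1,r_2$. Write $\mu(S)$ for the largest size of a common independent subset of $S$, and $\mu=\mu(E)$. In the Random-order Matroid Intersection (RMI) problem, the algorithm is told $n$ and a bound $r\ge\max\{\mu,2\}$. It then sees the elements in a uniformly random order. It has independence oracles for the elements it currently holds, and a discarded element cannot be recovered. It has \emph{ratio} $\alpha$ if the expected size of its output is at least $\alpha\mu$ on every instance.

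In Sections~\ref{sec:prices} and~\ref{sec:rmi}, we give an algorithm with ratio $0.72$ that stores $O(r)$ elements. In Section~\ref{sec:weights}, we extend it to elements that arrive in groups, and from there to arbitrary weights. In Section~\ref{sec:lower}, we show that a ratio of $0.9$ requires storing $r^{1+\Omega(1/\log\log r)}$ elements. If the number of oracle queries is subexponential in $r$, it requires storing a constant fraction of the stream. Thus matroid intersection, unlike matching, has no approximation scheme in this model. We do not determine the best ratio, which lies between $0.72$ and $0.9$.

Our analysis comes from the sample-and-price algorithm of Korula and P\'al \cite{KP}. They observe that an element has no influence on a greedy process until the process wants it, so the coin that decides whether it is sampled can be flipped at that moment. We set prices repeatedly, and defer the choice of an element's \emph{arrival time} until it first beats a price. The time drawn may be in the past, in which case the element is lost. This gives exact formulas for the expected numbers of optimal elements that are lost, stored, and yet to be stored.

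Several other ingredients are known. Bernstein \cite{Ber} introduced the plan of fixing a test early in the stream and collecting the later elements that pass it. A growing pool of accepted elements is analyzed in a related way by Barbosa et al.\ \cite{BENW}. Our prices come from the principal partition of a pair of matroids (see \cite{Fuj}), which for graphs is the decomposition behind the matching skeleton of Goel, Kapralov and Khanna \cite{GKK}. The new steps are an inequality for these prices (Lemma~\ref{lem:key}), the way it is combined over time (Lemma~\ref{lem:ratio}), and the padding used in the lower bound.

\section{Prices for Two Matroids}\label{sec:prices}

Recall Edmonds' theorem \cite{Edm}: $\mu(S)$ is the minimum of $r_1(F_1)+r_2(F_2)$ over all partitions $S=F_1\cup F_2$. We obtain prices by giving the two ranks different weights. Nothing in this section is random.

Fix an even integer $k\ge4$. For $1\le i\le k-1$, let $a_i=\max\{i,k/2\}$ and $\rho_i=a_i/a_{k-i}$; note that $\rho_i$ is strictly increasing. Given $S\subseteq E$, define
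\[
g_i(X)=a_i\,r_1(X)+a_{k-i}\,r_2(S\sm X)\qquad (X\subseteq S).
\]
This function is submodular, so its minimizers are closed under union. Let $X_i$ be the largest minimizer, and $f_i(S)$ the minimum value. Put $X_0=S$ and $X_k=\emptyset$.

\begin{prop}\label{prop:chain}
We have $X_0\supseteq X_1\supseteq\dots\supseteq X_k$. If $i\le k-2$ and $X$ is any minimizer of $g_i$, then $\spn_2(S\sm X)\subseteq\spn_2(S\sm X_{i+1})$.
\end{prop}
\begin{proof}
Write $\bar g_i=g_i/a_i$, $X'=X_{i+1}$ and $\delta=1/\rho_i-1/\rho_{i+1}>0$. Then $\bar g_i(Y)=\bar g_{i+1}(Y)+\delta\, r_2(S\sm Y)$ for every $Y$. By submodularity of $\bar g_{i+1}$,
\[
\bar g_i(X\cup X')+\bar g_{i+1}(X\cap X')\le \bar g_i(X)+\bar g_{i+1}(X')-\delta\big[r_2(S\sm X)-r_2(S\sm(X\cup X'))\big].
\]
The bracket is nonnegative, and $X,X'$ are minimizers. Hence the bracket is zero, which gives the inclusion of spans. Also, $X\cup X'$ minimizes $g_i$, and so $X'\subseteq X_i$.
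\end{proof}

For any $e\in E$, let $p_1(e)$ be the number of indices $i\in[1,k-1]$ with $e\in\spn_1(X_i)$, and let $p_2(e)$ be the number with $e\in\spn_2(S\sm X_i)$. As the sets are nested, these are the indices $i\le p_1(e)$ and $i\ge k-p_2(e)$ respectively. The \emph{price} of $e$ is $p_1(e)+p_2(e)$. We say that $e$ is \emph{cheap for $S$} if its price is at most $k-3$.

An element of $S$ has price at least $k-1$, so it is not cheap. Prices can be computed in polynomial time by submodular minimization, with queries inside $S+e$ only. We first show that a greedy process cannot accept many cheap elements.

\begin{lemma}\label{lem:greedy}
Suppose that a set $S\subseteq E$ grows in steps, by one or more elements at a time. At most $k^2\mu$ steps insert an element that is cheap for the current set.
\end{lemma}
\begin{proof}
Each $f_i(S)$ is a nonnegative integer, is monotone in $S$, and is at most $k\mu$ by Edmonds' theorem. It therefore suffices to show that a cheap element $e$ increases some $f_i$.

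Take $i=p_1(e)+1$. Then $i+1<k-p_2(e)$, so $e\notin\spn_1(X_i)$ and $e\notin\spn_2(S\sm X_{i+1})$. Suppose $f_i(S+e)=f_i(S)$. Deleting $e$ from an optimal partition of $S+e$ leaves a minimizer $X$ of $g_i$ with $e\in\spn_1(X)$ or $e\in\spn_2(S\sm X)$. The first is impossible because $X\subseteq X_i$, and the second by Proposition~\ref{prop:chain}.
\end{proof}

The next lemma says how well $S$ can stand in for elements that are not cheap, even when it must be combined with elements $D$ that played no part in setting the prices.

\begin{lemma}\label{lem:key}
Let $T$ and $D$ be disjoint sets whose union is independent in both matroids. If no element of $T$ is cheap for $S$, then
\[
\mu(S\cup D)\ \ge\ \frac89\Big(1-\frac2k\Big)|T|+\frac59|D|.
\]
\end{lemma}
\begin{proof}
Let $m=\mu(S\cup D)$, and partition $S\cup D$ into $F_1,F_2$ with $r_1(F_1)+r_2(F_2)=m$. For $\ell=1,2$, choose a maximal subset of $(T\cup D)\sm F_\ell$ that is independent in $M_\ell/F_\ell$, and let $C_\ell$ be the rest of $T\cup D$. Since $T\cup D$ is independent, $|C_\ell|\le r_\ell(F_\ell)$. Each element of $D$ lies in some $F_\ell$, and hence in $C_\ell$. Therefore
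\begin{equation}\label{eq:C}
|T\cap C_1|+|T\cap C_2|\le m-|D|.
\end{equation}

To treat the matroids symmetrically, put $X^1_i=X_i$ and $X^2_i=S\sm X_{k-i}$. Both chains decrease from $S$ to $\emptyset$. For $1\le i\le k-1$, the set $X^\ell_i$ minimizes $a_ir_\ell(X)+a_{k-i}r_{3-\ell}(S\sm X)$, and $e\in\spn_\ell(X^\ell_i)$ exactly when $i\le p_\ell(e)$. For $0\le i\le k-1$, define
\[
s^\ell_i=r_\ell(X^\ell_i)-r_\ell(X^\ell_{i+1}),\qquad
c^\ell_i=r_\ell\big(X^\ell_{i+1}\cup(X^\ell_i\cap F_\ell)\big)-r_\ell(X^\ell_{i+1}).
\]
Submodularity gives $c^\ell_i\le r_\ell(X^\ell_i\cap F_\ell)-r_\ell(X^\ell_{i+1}\cap F_\ell)$, and so
\begin{equation}\label{eq:tail}
\sum_{i\ge h}c^\ell_i\le r_\ell(X^\ell_h\cap F_\ell)\qquad(0\le h\le k-1).
\end{equation}
In particular, all the numbers $c^\ell_i$ together sum to at most $m$.

Let $\phi_i=2i/k$, $\chi_i=\min\{\phi_i,5/4\}$ and $\psi_i=\phi_i-\chi_i$. Both $\chi$ and $\psi$ are nondecreasing and vanish at $i=0$. We bound the following quantities from above and below:
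\[
Q_\ell=\sum_{i=0}^{k-1}\big[\phi_i(s^\ell_i-c^\ell_i)+\psi_ic^\ell_i\big]
=\sum_{i=0}^{k-1}\big[\psi_is^\ell_i+\chi_i(s^\ell_i-c^\ell_i)\big].
\]

For the upper bound, let $1\le i\le k-1$, and compare the minimizer $X^\ell_i$ with the set $X^\ell_{i+1}\cup(X^\ell_i\cap F_\ell)$. The rank of the latter in $M_\ell$ is smaller by $s^\ell_i-c^\ell_i$. The rank of its complement in the other matroid is larger by $c^{3-\ell}_{k-1-i}$. Hence
\[
\rho_i(s^\ell_i-c^\ell_i)\le c^{3-\ell}_{k-1-i}.
\]
We claim that $\phi_i/\rho_i\le1-\psi_{k-1-i}$. If $\phi_i\ge1$, then $\rho_i=\phi_i$ and $\psi_{k-1-i}=0$. If $\phi_i<1$, then $\rho_i=1/(2-\phi_i)$, so $\phi_i/\rho_i=1-(1-\phi_i)^2$, while $\psi_{k-1-i}\le\max\{3/4-\phi_i,0\}\le(1-\phi_i)^2$. This proves the claim, and we obtain
\[
\phi_i(s^\ell_i-c^\ell_i)+\psi_{k-1-i}\,c^{3-\ell}_{k-1-i}\le c^{3-\ell}_{k-1-i}.
\]
This also holds for $i=0$, as $\phi_0=0$ and $\psi_{k-1}\le1$. Summing over $i$ and $\ell$ gives $Q_1+Q_2\le m$.

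For the lower bound, let $1\le h\le k-1$. The elements $e\in T$ with $p_\ell(e)\ge h$ are independent and spanned by $X^\ell_h$. Their number is therefore at most $r_\ell(X^\ell_h)=\sum_{i\ge h}s^\ell_i$. Those outside $C_\ell$ are independent in $M_\ell/F_\ell$, so by submodularity and (\ref{eq:tail}) their number is at most
\[
r_\ell(X^\ell_h\cup F_\ell)-r_\ell(F_\ell)\le r_\ell(X^\ell_h)-r_\ell(X^\ell_h\cap F_\ell)\le\sum_{i\ge h}(s^\ell_i-c^\ell_i).
\]
Multiply the first bound by $\psi_h-\psi_{h-1}$ and the second by $\chi_h-\chi_{h-1}$, and sum over $h$. This yields
\[
Q_\ell\ge\sum_{e\in T}\psi_{p_\ell(e)}+\sum_{e\in T\sm C_\ell}\chi_{p_\ell(e)}\ge\sum_{e\in T}\phi_{p_\ell(e)}-\frac54|T\cap C_\ell|.
\]
Every element of $T$ has price at least $k-2$. Using (\ref{eq:C}), we conclude that
\[
m\ge Q_1+Q_2\ge 2\Big(1-\frac2k\Big)|T|-\frac54(m-|D|),
\]
which rearranges to the statement of the lemma.
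\end{proof}

\section{The Random-order Matroid Intersection Problem}\label{sec:rmi}

Give each element an independent uniform arrival time in $[0,1)$. Since it knows $n$, the algorithm can generate these times in increasing order and attach them to the stream. Divide $[0,1)$ into $k$ equal \emph{phases}. The initial part of each phase, of length $1/k^2$, is its \emph{window}. Elements that arrive in a window are \emph{samples}, and all others are \emph{ordinary}. Finally, choose a \emph{checkpoint} $t_j$ uniformly in the $j$th window, independently for each $j$.

We begin with an offline process, modeled on the process of the same name in \cite{KP}. It is given the checkpoints and the samples with their times. It draws the phase $\sigma(e)$ of an ordinary element only when that element first becomes cheap at a checkpoint.

\begin{algo}
\underline{\sc Simulate}:\\
$S\leftarrow\emptyset$. All ordinary elements are unmarked.\\
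For $j=1,\dots,k$:\\
\>For each sample $e$ of window $j$, in order: if $e$ is cheap for $S$, add $e$ to $S$.\\
\>Let $S_j$ be the value that $S$ had at time $t_j$.\\
\>For each unmarked ordinary element $e$ that is cheap for $S_j$:\\
\>\>Mark $e$, set $\tau(e)\leftarrow j$, and draw $\sigma(e)$ uniformly from $\{1,\dots,k\}$.\\
\>Add to $S$ every marked element $e$ with $\sigma(e)=j$.
\end{algo}

Put $\tau(e)=k+1$ if $e$ is never marked. An ordinary element ends up in $S$ exactly when it is marked and $\tau(e)\le\sigma(e)$. Let
\[
\gamma_k=\prod_{j=0}^{k-1}\Big(1+\frac{8}{3k+5j}\Big).
\]

\begin{lemma}\label{lem:ratio}
The final set $S$ satisfies
$\displaystyle \E[\mu(S)]\ge\Big(1-\frac3k\Big)\frac{8(\gamma_k-1)}{9\gamma_k-1}\,\mu$.
\end{lemma}
\begin{proof}
Assume $\mu>0$. Fix a maximum common independent set, and let $O$ consist of its ordinary elements. Let $N=\E|O|=(1-1/k)\mu$, and define
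\[
P_j=\frac1N\,\E\big|\{e\in O:\tau(e)\le j\}\big|,\qquad G_j=\frac1k\sum_{i\le j}P_i,\qquad G_0=0.
\]
Since $\sigma(e)$ is drawn after $\tau(e)$ is fixed, the expected number of $e\in O$ with $\tau(e)\le j$ and $\sigma(e)=i$ is $NP_j/k$, for all $i$ and $j$.

Write $\E[\mu(S)]=\alpha(1-3/k)\mu$. As $\mu(S)\ge|O\cap S|$ and $\E|O\cap S|=NG_k$, we have
\begin{equation}\label{eq:stored}
\alpha\ge G_k.
\end{equation}
Next, for each $j$ consider the disjoint sets
\[
T_j=\{e\in O:\tau(e)>j\ \text{ or }\ \tau(e)\le\sigma(e)<j\},\qquad
D_j=\{e\in O:\tau(e)\le j\le\sigma(e)\}.
\]
An element of $T_j$ either remains unmarked after checkpoint $j$, or belongs to $S_j$. In neither case is it cheap for $S_j$. Moreover, $S_j\cup D_j\subseteq S$. The expected sizes are
\[
\E|T_j|=N(1-P_j+G_{j-1}),\qquad \E|D_j|=N\Big(1-\frac{j-1}{k}\Big)P_j.
\]
Apply Lemma~\ref{lem:key} to $S_j,T_j,D_j$ and take expectations. Since $(1-1/k)(1-2/k)\ge1-3/k$,
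\begin{equation}\label{eq:phase}
9\alpha\ge 8(1+G_{j-1})-\Big(3+\frac{5(j-1)}{k}\Big)P_j.
\end{equation}

Put $H_j=1+G_j-9\alpha/8$, so that $P_j=k(H_j-H_{j-1})$. Then (\ref{eq:phase}) reads
\[
H_j\ge\Big(1+\frac8{3k+5(j-1)}\Big)H_{j-1},
\]
and hence $H_k\ge\gamma_kH_0$. By (\ref{eq:stored}), $\alpha\ge H_k-H_0\ge(\gamma_k-1)(1-9\alpha/8)$. Solving for $\alpha$ completes the proof.
\end{proof}

We can now state the streaming algorithm. It never deletes a stored element, so each $S_j$ is simply a prefix of its list.

\begin{algo}
\underline{\sc SampleAndStore}:\\
$S\leftarrow\emptyset$. At each checkpoint $t_j$, record $S_j\leftarrow S$.\\
When an element $e$ arrives in phase $j$:\\
\>If $e$ is a sample, add it to $S$ if it is cheap for $S$.\\
\>If $e$ is ordinary, add it to $S$ if it is cheap for at least one of $S_1,\dots,S_j$.\\
Return a maximum common independent subset of $S$.
\end{algo}

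Given the checkpoints and the samples with their times, the phases of the ordinary elements are independent and uniform. We may therefore use them as the values $\sigma(e)$ in {\sc Simulate}, which does not read $\sigma(e)$ before marking $e$. By induction, the two algorithms then hold the same set at the end of every phase. Thus Lemma~\ref{lem:ratio} applies to {\sc SampleAndStore}.

It remains to bound the memory. As in \cite{KP}, we compare the accepted elements outside the sample with those inside it.

\begin{lemma}\label{lem:memory}
The final set $S$ satisfies $\E|S|\le(k^2+1)k^2\mu$.
\end{lemma}
\begin{proof}
At most $k^2\mu$ samples are stored, by Lemma~\ref{lem:greedy}. Fix an element $e$, and consider the run with $e$ removed from the stream and all other times unchanged. It agrees with the true run until $e$ arrives. Let $J_j$ be the set of moments in window $j$ at which $e$ is cheap for the set held by this run, and let $|J_j|$ be its length.

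The sets $J_j$ do not depend on the arrival time of $e$. Hence $e$ is stored as a sample with probability $\sum_j\E|J_j|$. If $e$ is stored as an ordinary element, then $t_j\in J_j$ for some $j$. Since $J_j$ does not depend on $t_j$, this has probability at most $k^2\sum_j\E|J_j|$. Summing over $e$ proves the lemma.
\end{proof}

We have $\ln\gamma_k=\int_0^1\frac{8\,dt}{3+5t}+O(1/k)$, so $\gamma_k$ tends to $(8/3)^{8/5}>4.8$. The ratio in Lemma~\ref{lem:ratio} therefore tends to a limit greater than $30.4/42.2>0.7203$. Fix a constant $k$ for which it exceeds $0.7203$; we have not tried to keep this constant small.

To bound the memory in the worst case, stop storing once $|S|$ reaches $10^4(k^2+1)k^2r$. By Markov's inequality, this alters the run with probability at most $10^{-4}$, and so costs at most $10^{-4}\mu$ in expectation. We have proved the following theorem:

\begin{theorem}\label{thm:main}
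There is a one-pass polynomial-time algorithm for RMI that stores $O(r)$ elements and has ratio $0.7202$.
\end{theorem}

\section{Groups and Weights}\label{sec:weights}

Suppose, as in the model with groups of \cite{KP}, that an adversary partitions $E$ in advance and the groups arrive in random order. The algorithm is told the number of groups. Give each group one arrival time, call a group cheap if it has a cheap member, and store or discard each group as a whole.

\begin{prop}\label{prop:groups}
With groups, the algorithm of Theorem~\ref{thm:main} stores $O(r)$ groups and has ratio $0.7202$.
\end{prop}
\begin{proof}
In Lemma~\ref{lem:ratio}, let each element inherit $\tau$ and $\sigma$ from its group. No member of an unmarked group is cheap, so Lemma~\ref{lem:key} still applies to $T_j$ and $D_j$. The expected sizes were computed one element at a time, and are unchanged. Lemma~\ref{lem:greedy} already allows several elements to be inserted in a step. Hence the proof of Lemma~\ref{lem:memory}, with a group in place of $e$, bounds the expected number of stored groups. We apply the cap to this number.
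\end{proof}

Hashemi and Wrzos-Kaminska \cite{HW} observed, for matchings, that tolerating groups allows one to handle weights by \emph{unfolding} \cite{KLST,BDL}. We use the matroid form of unfolding, due to Dudeja and Grilnberger \cite{DG}.

Suppose the weights $w(e)$ are integers in $[1,W]$. Replace $e$ by a group of copies $e^1,\dots,e^{w(e)}$. For $\ell=1,2$, let $M'_\ell$ be a direct sum of $W$ layers, each a restriction of $M_\ell$. The copy $e^j$ plays the role of $e$ in layer $j$ of $M_1'$, and in layer $w(e)+1-j$ of $M_2'$.

\begin{prop}\label{prop:unfold}
For every $S\subseteq E$, the maximum weight of a common independent subset of $S$ equals the maximum size of a common independent set of copies of elements of $S$.
\end{prop}

Applying Proposition~\ref{prop:groups} to the copies gives ratio $0.7202$ with $O(Wr)$ stored elements. The dependence on $W$ can be removed by the bucketing method of Gupta and Peng \cite{GP}. We give this step, and a proof of Proposition~\ref{prop:unfold}, in the appendix.

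\begin{theorem}\label{thm:weighted}
For arbitrary nonnegative weights, there is a one-pass polynomial-time algorithm for random-order streams that stores $O(r\log r)$ elements, and returns a common independent set of expected weight at least $0.72$ times the optimum.
\end{theorem}

\section{A Lower Bound for Linear Matroids}\label{sec:lower}

In this section, we allow the algorithm unlimited time and unlimited auxiliary memory. It may also query any set of elements that have arrived, including discarded ones. Its output must still consist of stored elements.

\begin{theorem}\label{thm:lower}
There is a constant $c>0$ such that the following holds for infinitely many $r$. A randomized algorithm for RMI has ratio below $0.9$ on some pair of linear matroids of rank at most $r$, if either
\begin{itemize}
\item[(a)] it stores at most $r^{1+c/\log\log r}$ elements, or
\item[(b)] for some $n\ge2r$, on streams of length $n$ it stores at most $cn$ elements and makes at most $2^{cr}$ queries.
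\end{itemize}
\end{theorem}

We follow the plan of \cite{GKK,AB}: A few useful elements are hidden among many decoys, and further elements determine which ones are useful. The gadgets that conceal this information in \cite{AB} enlarge the optimum by a factor that grows with the instance. In a matroid, a Vandermonde matrix conceals it completely for more than half of the stream, at a constant factor.

\begin{proof}
Let $\delta=10^{-4}$, let $m$ be large, and put
\[
z=\lfloor(1/2-\delta)m\rfloor,\qquad d=m-z,\qquad h=\lceil5d/4\rceil,\qquad u=d+h.
\]
A \emph{core} is a set $E_0$ in which each element has a vector in each of two $m$-dimensional real spaces $V_1,V_2$. It comes with $d$-dimensional subspaces $A_\ell\subseteq V_\ell$ and a set $Z\subseteq E_0$ of size $z$. We require that the vectors of $Z$ in $V_\ell$ be independent modulo $A_\ell$, for both $\ell$. We also require that every other element have its first vector in $A_1$ or its second vector in $A_2$.

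We pad the core with two sets $U_1,U_2$ of $u$ elements each. To define $M_\ell$, identify $\mathbb{R}^h\oplus A_\ell$ with $\mathbb{R}^u$, with the $h$ new coordinates first. Represent the elements of $U_\ell$ by vectors $(1,x,\dots,x^{u-1})$ in this space, for distinct reals $x$. Core elements keep their vectors in $V_\ell$. Each element of $U_{3-\ell}$ gets a new coordinate of its own. Both matroids have rank at most $r=m+h+u\le 3m$.

The vectors of $U_\ell$ form a basis of $\mathbb{R}^h\oplus A_\ell$. Hence $U_1\cup U_2\cup Z$ is independent in both matroids. Also, every element outside $Z$ is spanned by $U_1$ in $M_1$ or by $U_2$ in $M_2$, so a common independent set has at most $2u$ such elements. Thus $\mu=2u+z$.

Call the first $\lceil0.555n\rceil$ arrivals the \emph{prefix}. Since $h/u\ge5/9>0.555$, with probability $1-o(1)$ the prefix contains at most $h$ elements of each $U_\ell$. Any $h$ vectors of $U_\ell$ have independent projections onto $\mathbb{R}^h$, where the core vectors vanish. So in this event, all padding elements are coloops of both matroids restricted to the prefix. The answer to a query then depends only on its core elements.

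Below, we construct random cores for which the algorithm holds, at the end of the prefix, at most $0.001z+o(m)$ elements of $Z$ in expectation. At most $0.445z$ more arrive later, in expectation. On some instance, the ratio is then at most
\[
\frac{2u+0.446z}{2u+z}+o(1)<0.9,
\]
where we used that $2u/z<4.51$ for large $m$.

For (a), we use the Ruzsa--Szemer\'edi graphs of \cite{GKK}: For some $c_0>0$ and infinitely many $m$, there is a bipartite graph with $m$ vertices on each side whose edges are partitioned into $K\ge m^{c_0/\log\log m}$ induced matchings of size $z$. Let $E_0$ be its edge set, and represent each edge by the unit vectors of its two endpoints. Let $Z$ be one of the $K$ matchings, chosen uniformly. Let $A_\ell$ be spanned by the vertices on side $\ell$ that $Z$ misses. This is a core, because $Z$ is induced.

The matroids restricted to $E_0$ do not depend on $Z$. In the event above, neither does the set stored at the end of the prefix. On average, it contains at most $r^{1+c/\log\log r}/K$ elements of $Z$, which is $o(m)$ if $c<c_0$.

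For (b), take $|E_0|=n-2u\ge n/2$. Partition $E_0$ uniformly at random into $Z$ and two sets $Y_1,Y_2$ whose sizes differ by at most one. In $V_\ell$, give the elements of $Y_\ell$ generic vectors of $A_\ell$, and give the other elements generic vectors of $V_\ell$. This is a core. A set $I\subseteq E_0$ is independent in $M_\ell$ exactly when $|I|\le m$ and $|I\cap Y_\ell|\le d$.

Run the algorithm on the prefix with the second condition omitted from all answers. This run does not depend on the partition, so on average it ends holding at most $2cz$ elements of $Z$. For a fixed $I$ with $|I|\le m$, Hoeffding's inequality for sampling without replacement gives $\Pr[|I\cap Y_\ell|>d]\le e^{-2\delta^2m}$. The true run therefore differs from this one with probability at most $2^{cr+1}e^{-2\delta^2m}+o(1)$. For small enough $c$, this is $o(1)$ and $2c\le0.001$, as required.
\end{proof}

\section{Conclusions and Open Problems}

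In random-order streams, matroid intersection can be approximated to better than $2/3$, with or without weights, but not to $0.9$. We leave the following questions:
\begin{itemize}
\item What is the best ratio? We have no reason to think that either $0.72$ or $0.9$ is tight.
\item Theorem~\ref{thm:lower} uses the fact that the matroids are accessed through oracles. Is a $(1-\eps)$-approximation possible if each element arrives with its vectors, or if the matroids are graphic?
\item Our algorithm loses nothing when elements arrive in groups. Do groups make the problem strictly harder?
\end{itemize}

\appendix
\section{Omitted Proofs}

\subsection{Proof of Proposition~\ref{prop:unfold}}

If $I\subseteq S$ is independent in both matroids, then its $w(I)$ copies are independent in both $M'_1$ and $M'_2$.

For the converse, we use Frank's weight-splitting theorem \cite{Fra}: There are integer functions $w_1,w_2$ on $S$, with $w_1+w_2=w$, such that the maximum weight of a common independent set is $\omega_1+\omega_2$. Here, $\omega_\ell$ is the maximum $w_\ell$-weight of a subset of $S$ independent in $M_\ell$. By the greedy algorithm,
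\[
\omega_\ell=\sum_{j\ge1}r_\ell(\{e\in S:w_\ell(e)\ge j\}).
\]
Hence the copies $e^j$ with $j\le w_1(e)$ have rank at most $\omega_1$ in $M'_1$. Every other copy satisfies $w(e)+1-j\le w_2(e)$, so these copies have rank at most $\omega_2$ in $M_2'$. A common independent set of copies therefore has size at most $\omega_1+\omega_2$. \qed

\subsection{Proof of Theorem~\ref{thm:weighted}}

Ignore elements that have weight zero or are loops in either matroid. Fix a large integer $q$. For each integer $b$, let \emph{band} $b$ consist of the elements with weight in $[q^{b+1},q^{b+q})$. Within this band, round weights down to multiples of $q^b$. This loses at most a $1/q$ fraction of each weight, and after scaling gives integers below $q^q$.

Run the algorithm for bounded weights separately on each band, using the same arrival times. Start a run when its first element appears. Each run stores $O(r)$ elements. Let $w_{\max}$ be the largest weight seen so far, and abandon band $b$ once $q^{b+q}\le w_{\max}/(qr)$. Only $O(\log r)$ runs are active at any time. At the end, return a maximum-weight common independent set among all the stored elements.

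Let $\opt$ be the optimum weight. There is a residue $s$ modulo $q$ such that the weight ranges $[q^b,q^{b+1})$ with $b\equiv s$ contribute at most $\opt/q$ to a fixed optimal solution. The bands $b\equiv s$ partition all the other elements. Those that are abandoned contribute at most $r\cdot w_{\max}/(qr)\le\opt/q$. The set of abandoned bands depends only on the final value of $w_{\max}$, so it is not random. Hence the solutions $I_b$ of the surviving bands $b\equiv s$ satisfy
\[
\sum_b\E[w(I_b)]\ge0.7202\,(1-1/q)(1-2/q)\,\opt.
\]

Merge these solutions in decreasing order of $b$. If $J$ is the common independent set built so far, the exchange property, applied in each matroid, lets us add all but at most $2|J|$ elements of $I_b$. Charge the omitted elements to $J$, at most two to each member. An element $e\in I_b$ is charged, over all lighter bands, a total weight of at most
\[
2(q^b+q^{b-q}+q^{b-2q}+\cdots)\le4q^b\le4w(e)/q.
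\]
The merged set therefore has weight at least $(1-4/q)\sum_bw(I_b)$. For a sufficiently large constant $q$, its expected weight is at least $0.72\,\opt$. \qed

\end{document}
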